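\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cF}{{\cal F}}

\begin{document}
\begin{center}
{\large\bf Parity-odd current at finite density\\
in time-dependent gauge fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm

\begin{abstract}
The parity-odd current of massive fermions at any density and temperature
is obtained for general slowly varying, time-dependent gauge fields in any
odd dimension $2n+1$. An asymptotic expansion in covariant derivatives is
proved, and its first two orders are shown to follow from a classical
kinetic equation with color and spin. The expansion starts at order $n+1$,
whereas the Chern--Simons current has order $2n$. The leading term is found
in closed form, as a Fermi surface average of nested commutators of the
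field strength. In five or more dimensions and at zero temperature it is
nonzero exactly when $\mu^2>m^2$ and the theory is nonabelian. Thus, where
the static Chern--Simons coefficient vanishes, the parity-odd response at
low frequency $\omega$ exceeds the vacuum one by a factor growing as
$\omega^{1-n}$. It exists even for $SU(2)$ in five dimensions, which has no
Chern--Simons term. For abelian fields the Chern--Simons coefficient is
obtained at all ratios of frequencies to momenta.
\end{abstract}
\vskip 5mm

The Chern--Simons (CS) term \cite{jt} makes gauge fields massive in three
dimensions, describes the quantum Hall response, and is tied to anomalies
in higher dimensions. A massive fermion generates it in every odd dimension
\cite{vac}. It is natural to ask what becomes of this effect when the
fermions form a medium.

The three-dimensional theory at small density was studied in \cite{ns}.
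Sissakian, Shevchenko and Solganik \cite{sss} found that for any chemical
potential $\mu$, in any odd dimension, the abelian or nonabelian CS term is
multiplied by $\sgn(m)\,\theta(m^2-\mu^2)$. It therefore disappears above
the threshold $\mu^2=m^2$. This is a static result, however, and in a medium
the limits of zero frequency and zero momentum do not commute \cite{ky}.
For instance, the Hall conductivity in a uniform field is proportional to
$m/|\mu|$ above threshold \cite{hall}.

Later work extended the static result in several directions. The exact
thermal action is known in any odd dimension for backgrounds without
electric field \cite{frs}. In three dimensions, static nonabelian amplitudes
were computed in \cite{bdf}, where the region between the static and uniform
limits was noted as open, and general Euclidean backgrounds were expanded in
spatial derivatives in \cite{sal}. The work closest to ours is that of
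Assun\c{c}\~ao, Furtado and Mariz \cite{afm}. They evaluated the
five-dimensional nonabelian vertices at $\mu=0$ and finite temperature, with
each external momentum either static or uniform. They found three different
coefficients in front of an unchanged CS form, and expected this form to
persist in all odd dimensions.

The aim of this paper is to find the parity-odd response for any ratio of
frequencies to momenta, any gauge group and any odd dimension, to all orders
in the potential. We shall see that in general it does not have the CS form.
In five or more dimensions it does not even have the CS order in derivatives.
The main results are the expansion (\ref{exp}), the closed formula
(\ref{main}) for its leading term, and the criterion for this term to be
nonzero, which follows (\ref{hall}).

Several of our tools are known. Classical particles with color and Grassmann
spin go back to \cite{wong}, and their kinetic theory was developed in
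\cite{heinz}. Kinetic equations reproduce the parity-even hard thermal loops
\cite{htl} and the anomalies in even dimensions \cite{ds}. Counting gamma
matrices by form degree is Getzler's idea \cite{getz}, and the product of
color symbols used below is Gutt's \cite{gutt}.

Let the dimension be $d=2n+1$, with metric $\eta=(+,-,\dots,-)$,
$\epsilon^{01\dots2n}=1$ and $\gamma^0\gamma^1\cdots\gamma^{2n}=-i^n$.
The fermion has mass $m\ne0$ and carries a finite-dimensional representation
with Hermitian generators, $[t_a,t_b]=if_{abc}t_c$. We absorb the coupling in
$A_\alpha=A^a_\alpha t_a$ and put $D_\alpha=\partial_\alpha+iA_\alpha$,
$[D_\alpha,D_\beta]=iF_{\alpha\beta}$. On adjoint quantities $D$ acts by the
commutator. We take any smooth $A$ with compact support in space-time and
couple the fermion to the slowly varying field $\lambda A_\alpha(\lambda y)$,
$0<\lambda\le1$. In the variable $x=\lambda y$ the Dirac equation is
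\begin{equation}
(\slashed\Pi-m)\psi=0,\qquad \Pi_\alpha=i\lambda D_\alpha .
\end{equation}
Powers of $\lambda$ thus count covariant derivatives. We also use
anticommuting variables $\xi^\alpha$, which play the role of $dx^\alpha$,
and write
$$
F=\tfrac12F_{\alpha\beta}\,\xi^\alpha\xi^\beta,\qquad
(*\,\xi^{\alpha_1}\cdots\xi^{\alpha_{2n}})^\beta
=\epsilon^{\beta\alpha_1\dots\alpha_{2n}} .
$$

Before the field is switched on, the fermions are in equilibrium at
temperature $T\ge0$ and chemical potential $\mu$. If $T=0$ we assume
$\mu^2\ne m^2$. By the parity-odd current $J^\alpha_a$ we mean the part of
$\langle\bar\psi\gamma^\alpha t_a\psi\rangle$ that is odd in $m$. We write
$J=J^{\rm vac}+J^{\rm med}$, where $J^{\rm vac}$ is its value at $T=\mu=0$.
For the vacuum part we quote the standard result \cite{vac}: its derivative
expansion is local and starts with the CS current,
\begin{equation}\label{vac}
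J_a^{\rm vac}=\sgn(m)\,\lambda^{2n}J_a^{CS}+O(\lambda^{2n+1}),\qquad
J_a^{CS}=\frac{*\tr(t_aF^n)}{2\,n!\,(2\pi)^n}.
\end{equation}
The medium part needs no regularization, and we now derive it.

Let $S(x,x')$ be the spinor and color matrix
$\langle\bar\psi(x')\psi(x)\rangle$, with its vacuum value subtracted. It
obeys the Dirac equation in both arguments. In the past it equals
\begin{equation}
S=\int\frac{d^dk}{(2\pi)^{2n}}\,\rho(k)\,(\slashed k+m)\,
e^{-ik(x-x')/\lambda},\qquad \rho(k)=\delta(k^2-m^2)\,w(k_0).
\end{equation}
Here $w(k_0)=n_F(k_0-\mu)$ for $k_0>0$, $w(k_0)=n_F(\mu-k_0)$ for $k_0<0$,
and $n_F(E)=1/(e^{E/T}+1)$. Introduce the squared operator
\begin{equation}
H=\slashed\Pi^2=\Pi^2-\lambda^2\Sigma,\qquad
\Sigma=\tfrac i2\gamma^\alpha\gamma^\beta F_{\alpha\beta}.
\end{equation}
For $k^2=m^2$, let $\phi_k$ be the matrix solution of $H\phi_k=m^2\phi_k$
that equals $e^{-ikx/\lambda}$ in the past. With
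$\bar\phi=\gamma^0\phi^\dagger\gamma^0$, put
$$
G(x,x')=\int\frac{d^dk}{(2\pi)^{2n}}\,\rho(k)\,\phi_k(x)\bar\phi_k(x').
$$
Applying $\slashed\Pi$ to $\phi_k$, or its adjoint to $\bar\phi_k$, gives two
solutions of the squared equation in both arguments. They agree in the past,
and hence everywhere. It follows that $(\slashed\Pi+m)G$ obeys the Dirac
equation in both arguments. It has the same past values as $S$, so it equals
$S$. Since $G$ depends on the mass only through $m^2$, we have exactly
\begin{equation}\label{exact}
J_a^{{\rm med}\,\alpha}(x)=m\tr\left[\gamma^\alpha t_a\,G(x,x)\right].
\end{equation}

This expression has an asymptotic expansion in $\lambda$. To see it, write
$\phi_k\simeq e^{-ikx/\lambda}u$ with $u=\sum_j\lambda^ju_j$, where
\begin{equation}\label{wkb}
k\cdot D\,u_0=0,\qquad 2i\,k\cdot D\,u_{j+1}=(D^2+\Sigma)\,u_j ,
\end{equation}
and $u=1$ in the past. These are ordinary differential equations along
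straight timelike lines. Since $|k_0|\ge|m|$ and $|\vec k|<|k_0|$, each $u_j$
and all its $x$-derivatives are bounded on bounded time intervals, uniformly
in $k$. Also $u_j-\delta_{j0}$ vanishes outside the causal future of the
support of $A$. If the series is cut after $u_M$, the error $\zeta$ vanishes
in the past and obeys
$$
(\Box+m^2/\lambda^2)\,\zeta
={\cal L}\zeta-\lambda^Me^{-ikx/\lambda}(D^2+\Sigma)u_M ,
$$
where ${\cal L}=\Box-D^2-\Sigma$ is a first order operator independent of
$\lambda$. Apply Gronwall's inequality to the energy
$\|\partial\zeta\|^2+(1+m^2/\lambda^2)\|\zeta\|^2$, with norms in the Sobolev
space $H^{n+1}(\mathbb R^{2n})$. The constant in that inequality does not
depend on $\lambda$ or $k$. Sobolev embedding then gives, on bounded time
intervals,
$$
|\zeta|\le c_M\,\lambda^{M-n-1}(1+|k_0|)^{n+1}.
$$
Derivatives of $\zeta$ are bounded in the same way with a higher Sobolev
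index. Since $w$ decays exponentially, all the integrals over $k$ above
converge. Since $M$ is arbitrary, $G(x,x)$ is given by the formal series
$u\bar u$ to every order in $\lambda$.

The series $u\bar u$ contains many cancellations, which the Wigner transform
makes explicit. With $b(x,z,p)=u(x+z/2,p)\,\bar u(x-z/2,p)$, define the formal
series
\begin{equation}
W(x,p)=e^{-i\lambda\,\partial_p\cdot\partial_z}
\bigl[\rho(p)\,b(x,z,p)\bigr]\Big|_{z=0}.
\end{equation}
Its coefficients are smooth in $x$ and are distributions in $p$, supported
on the mass shell. Total derivatives in $p$ integrate to zero, so
$\int d^dp\,W/(2\pi)^{2n}$ is the asymptotic series of $G(x,x)$.

Replacing $b$ by $(p+i\lambda\partial_z)b$ or by $zb$ replaces $W$ by $pW$ or
by $-i\lambda\partial_pW$. Hence $i\lambda\partial$ and $A$, applied to the
first argument of $G$, act on $W$ as $p+\frac{i\lambda}{2}\partial_x$ and
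$A(x-\frac{i\lambda}{2}\partial_p)$. This is Moyal multiplication from the
left. The second argument gives multiplication from the right. So
$H\star W=m^2W=W\star H$, and
\begin{equation}\label{moyal}
[H,W]_\star=0,\qquad W=\rho\ \ \mbox{in the past}.
\end{equation}
Since $H=p^2-2\lambda\,p\cdot A+O(\lambda^2)$, the commutator is
$2i\lambda\,p\cdot DW$ plus terms with at least two powers of $\lambda$.
Each coefficient $W_j$, $j\ge1$, therefore obeys $p\cdot DW_j=X_j$, with $X_j$
built from lower coefficients. As $p_0\ne0$ on the shell, exactly one solution
vanishes in the past. It is $W_j=p_0^{-1}RX_j$, where
\begin{equation}\label{R}
(RX)(x)=\int_0^\infty d\tau\;U(x,x-\tau v)\,X(x-\tau v)\,U(x,x-\tau v)^{-1},
\qquad v=p/p_0,
\end{equation}
and $U$ is the straight Wilson line. Thus (\ref{moyal}) determines $W$.

This recursion involves only products of the $t_a$, their adjoint parallel
transport, and even products of gamma matrices. It can therefore be solved
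in the enveloping algebra, for all representations at once. We represent
symmetrized products of generators and antisymmetrized products of gamma
matrices by monomials in commuting variables $Q_a$ and in the $\xi^\alpha$:
\begin{equation}\label{symb}
\lambda^r\,t_{(a_1}\cdots t_{a_r)}\leftrightarrow Q_{a_1}\cdots Q_{a_r},\qquad
(i\lambda)^s\gamma^{[\alpha_1}\cdots\gamma^{\alpha_{2s}]}
\leftrightarrow\xi^{\alpha_1}\cdots\xi^{\alpha_{2s}} .
\end{equation}
The symbol of $H$ is then exactly
\begin{equation}
H=k^2-\cF,\qquad k_\alpha=p_\alpha-Q_aA^a_\alpha,\qquad \cF=Q_aF^a ,
\end{equation}
with no explicit $\lambda$. Reordering any two of $x,p,Q,\xi$ costs a factor
$\lambda$. So the product of symbols is a power series in $\lambda$, and
$[f,g]_\star=i\lambda\{f,g\}+\dots$, where
$$
\{p_\alpha,x^\beta\}=\delta_\alpha^\beta,\qquad
\{Q_a,Q_b\}=f_{abc}Q_c,\qquad
\{\xi^\alpha,\xi^\beta\}=2\eta^{\alpha\beta}.
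$$

Only odd powers of $\lambda$ occur in the commutator. Indeed, consider the map
that sends $\lambda\to-\lambda$ and $t_a\to-t_a$ and reverses products of
generators and of gamma matrices. It reverses the full product $\star$,
including its Moyal part. It also fixes the monomials (\ref{symb}), because
reversal multiplies $\gamma^{[\alpha_1}\cdots\gamma^{\alpha_{2s}]}$ by
$(-1)^s$. Hence $f\star_\lambda g=g\star_{-\lambda}f$, and (\ref{moyal})
becomes
\begin{equation}\label{even}
\{H,W\}+\lambda^2B_1W+\lambda^4B_2W+\dots=0,
\end{equation}
with differential operators $B_j$ independent of $\lambda$.

Give the monomial $\lambda^jQ^r\xi^{2s}$ the weight $j+r+s$, which is its true
order in $\lambda$. We saw above that the part of (\ref{even}) preserving the
weight is $2p\cdot D$, and that all other terms raise the weight. So
(\ref{even}) can be solved weight by weight, in series containing only
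nonnegative powers of $\lambda^2$, $Q$ and $\xi$. By uniqueness this solution
is $W$. We change variables from $p$ to $k$, which does not affect the
momentum integral, and write
$$
W=\sum_{l,r,s}\lambda^{2l}f^{(l)}_{r,s}(x,k,Q,\xi),
$$
where $f^{(l)}_{r,s}$ has degree $r$ in $Q$ and $2s$ in $\xi$. Setting $Q=0$
is passing to the trivial representation, where $W=\rho$. So the only term
with $r=0$ is $f^{(0)}_{0,0}=\rho$.

The spinor trace in (\ref{exact}) vanishes unless $s=n$. On a form of degree
$2n$ it acts as $-(-2\lambda)^n*$. We obtain the asymptotic expansion
\begin{equation}\label{exp}
J_a^{\rm med}\simeq-\frac{m}{(-2\pi^2)^n}\sum_{r\ge1}\sum_{l\ge0}
\lambda^{n+r+2l}\;*\tr\Bigl[t_a\int d^dk\,f^{(l)}_{r,n}\Bigr],
\end{equation}
where $Q_{a_1}\cdots Q_{a_r}$ now stands for $t_{(a_1}\cdots t_{a_r)}$. The
symmetrized trace of $r+1$ generators thus first enters at order
$\lambda^{n+r}$. Its coefficient at that order comes from
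$f=\sum f_{r,s}$, $f_{r,s}\equiv f^{(0)}_{r,s}$, which obeys the classical
equation $\{H,f\}=0$. In particular, the orders $\lambda^{n+1}$ and
$\lambda^{n+2}$ are entirely classical.

Let $\nabla_\alpha=\partial_\alpha-f_{abc}A^a_\alpha Q_c\,\partial/\partial Q_b$,
which acts as $D_\alpha$ on the coefficients of polynomials in $Q$. We have
$\{k_\alpha,k_\beta\}=-Q_aF^a_{\alpha\beta}$, and
$\{k_\alpha,g\}=\nabla_\alpha g$ for $g$ independent of $k$. The classical
equation is then
\begin{equation}\label{kin}
k\cdot\nabla f=(K_1+K_2+K_3)f,
\end{equation}
$$
K_1=Q_aF^a_{\alpha\beta}\Bigl(k^\alpha\frac{\partial}{\partial k_\beta}
+\xi^\alpha\frac{\partial}{\partial\xi_\beta}\Bigr),\qquad
K_2=\tfrac12f_{abc}F^aQ_c\frac{\partial}{\partial Q_b},\qquad
K_3=-\tfrac12(\nabla_\alpha\cF)\frac{\partial}{\partial k_\alpha}.
$$
Here $K_1$ contains the Lorentz force and the precession of spin, $K_2$ is the
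precession of color caused by the spin coupling, and $K_3$ is the
Stern--Gerlach force. They raise $(r,s)$ by $(1,0)$, $(0,1)$ and $(1,1)$.
Every component is therefore given by a finite number of Wilson line integrals:
\begin{equation}\label{rec}
f_{0,s}=\delta_{s0}\,\rho,\qquad
f_{r,s}=k_0^{-1}R\,\bigl(K_1f_{r-1,s}+K_2f_{r,s-1}+K_3f_{r-1,s-1}\bigr)
\quad(r\ge1),
\end{equation}
where now $v=k/k_0$, and components with a negative index are zero.

To evaluate the momentum integrals, put
$\rho^{(j)}=\delta^{(j)}(k^2-m^2)\,w(k_0)$ and
$\dot\rho^{(j)}=\delta^{(j)}(k^2-m^2)\,w'(k_0)$, with
$\dot\rho=\dot\rho^{(0)}$. We shall use
\begin{equation}\label{ids}
\frac{\partial\rho^{(j)}}{\partial k_\alpha}
=2k^\alpha\rho^{(j+1)}+\delta^\alpha_0\,\dot\rho^{(j)},\qquad
\int d^{2n}k\;\delta^{(j)}(k^2-m^2)
=\frac{\pi^n}{(n-1)!}\,\frac{d^j}{d\varsigma^j}\,\varsigma_+^{\,n-1},
\end{equation}
where $\varsigma=k_0^2-m^2$ and
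$\varsigma_+^{\,n-1}=\varsigma^{n-1}\theta(\varsigma)$. In particular
\begin{equation}\label{edge}
\int d^dk\,\rho^{(n)}=\frac{\pi^n}{2|m|}\,\bigl[w(|m|)+w(-|m|)\bigr].
\end{equation}

Consider first the abelian case. Here $Q$ is central, and each pair of $\xi$
in $H$ comes with a factor $Q$. So $f^{(l)}_{r,s}=0$ for $r<s$, and
(\ref{exp}) starts at the CS order $\lambda^{2n}$, with
$f_{n,n}=(k_0^{-1}RK_3)^n\rho$.

The retarded vertex is the value of this $n$-linear expression on waves
$A_j\propto e^{-iq_jx}$, where $q_j=(\omega_j,\vec q_j)$,
${\rm Im}\,\omega_j>0$ and $\vec q_j$ is real. For a permutation $\sigma$ put
$P_j=q_{\sigma(1)}+\dots+q_{\sigma(j)}$. On a wave of momentum $P$ the operator
$k_0^{-1}R$ is $i/(k\cdot P)$. Adding (\ref{vac}), we find for the term linear
in each wave
\begin{equation}
J_a=\frac{\lambda^{2n}}{2(2\pi)^n}\,C(q_1,\dots,q_n)\,
*\tr(t_aF_1\cdots F_n)+O(\lambda^{2n+1}),
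\end{equation}
\begin{equation}\label{C}
C=\sgn m-\frac{2m}{\pi^n}\sum_\sigma\int d^dk\;
\frac{1}{2k\cdot P_n}\bigl(q_{\sigma(n)}\cdot\partial_k\bigr)\cdots
\frac{1}{2k\cdot P_1}\bigl(q_{\sigma(1)}\cdot\partial_k\bigr)\,\rho .
\end{equation}
Each derivative acts on everything to its right. This is the CS coefficient
at arbitrary ratios of frequencies and momenta.

Let us extract its simplest limits at $T=0$, $\mu^2>m^2$. Replace $q_j$ by
$\varepsilon^{n-j}q_j$ and let $\varepsilon\to0$. Only the identity
permutation survives, and the integrand becomes $L_n\cdots L_1\rho$ with
$L_j=(2k\cdot q_j)^{-1}q_j\cdot\partial_k$. Make the last $N$ waves uniform,
so that $L_j=(2k_0)^{-1}\partial/\partial k_0$ for them. Make the others static
by taking $\omega_1,\dots,\omega_{n-N}\to i0$ in turn. By (\ref{ids}),
$$
L_j\rho^{(j-1)}=\rho^{(j)}+\frac{\omega_j}{2k\cdot q_j}\,\dot\rho^{(j-1)} .
$$
The last term is supported on the Fermi sphere. Near this sphere
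$\vec k\cdot\vec q_j$ has only simple zeros in the polar angle, so
$1/(k\cdot q_j)$ has a limit as a distribution, and the term tends to zero.

For $N=0$, equation (\ref{edge}) now gives $C_0=0$. For $N\ge1$ we integrate by
parts $N$ times in $k_0$ and use (\ref{ids}). The integral in (\ref{C}) becomes
$$
\pi^n\,\frac{(2N-1)!!}{2^N(N-1)!}\int_{|m|}^{|\mu|}dE\,
\frac{(E^2-m^2)^{N-1}}{E^{2N}} .
$$
The substitution $y=|m|/E$ gives
\begin{equation}\label{CN}
C_N=\sgn(m)\,\frac{\int_0^{|m/\mu|}(1-y^2)^{N-1}dy}
{\int_0^1(1-y^2)^{N-1}dy},\qquad 1\le N\le n .
\end{equation}
These values depend on the number of time-dependent fields, but not on the
dimension. The result of \cite{sss} is $C_0$, and $C_1=m/|\mu|$ is the Hall
coefficient of \cite{hall}. Put $C_N=\sgn m$ below threshold and average over
$\mu$ with the weight $-n_F'(\mu)$. Then $C_0$, $C_1$ and $C_2$ give the three
five-dimensional coefficients of \cite{afm}, after one integration by parts.

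We turn to the nonabelian case, where the term $r=1$ in (\ref{exp}) survives in
every dimension. A symbol linear in $Q$ is an element $X$ of the Lie algebra,
and $K_2X=-\frac i2[F,X]$. By (\ref{ids}),
$$
K_1\rho=k^\alpha F_{\alpha0}\,\dot\rho,\qquad
K_3\rho=-(k\cdot DF)\,\rho^{(1)}-\tfrac12(D_0F)\,\dot\rho .
$$
The first term of $K_3\rho$ integrates in (\ref{rec}) to $-F\rho^{(1)}$. It does
not contribute to later steps, because $[F,F]=0$ for a two-form at one point.
The recursion therefore gives
\begin{equation}\label{f1}
f_{1,s}=-\delta_{s1}\,F\rho^{(1)}+(-2k_0)^{-s}\,Z_s\,\dot\rho ,
\end{equation}
where
\begin{equation}\label{Z}
Z_0=R\,(v^\alpha F_{\alpha0}),\qquad
Z_1=R\,\bigl(D_0F+i[F,Z_0]\bigr),\qquad
Z_{s+1}=iR\,[F,Z_s]\quad(s\ge1).
\end{equation}
Each $Z_s$ is a gauge covariant form of degree $2s$, depending on $x$ and on
$v=(1,\vec v)$.

Let $\langle\cdots\rangle_E$ be the average over the directions of $\vec v$ at
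$|\vec v|^2=1-m^2/E^2$. Insert (\ref{f1}) in (\ref{exp}), and use (\ref{ids}),
(\ref{edge}) and $w'(E)=\sgn(E)\,n_F'(E-\mu)$. Adding (\ref{vac}), we obtain
\begin{multline}\label{main}
J_a=\frac{\lambda^{n+1}}{2\,(n-1)!\,(2\pi)^n}\int d\nu(E)\;
*\tr\bigl(t_a\langle Z_n\rangle_E\bigr)\\
+\delta_{n1}\,\lambda^2\sgn(m)\bigl[1-w(|m|)-w(-|m|)\bigr]J_a^{CS}
+O(\lambda^{n+2}),
\end{multline}
where
\begin{equation}\label{nu}
d\nu(E)=-n_F'(E-\mu)\,\theta(E^2-m^2)\,\frac{m}{|E|}
\Bigl(\frac{E^2-m^2}{2E}\Bigr)^{n-1}dE .
\end{equation}
At $T=0$ the factor $-n_F'$ is $\delta(E-\mu)$, and the first term is an
average over the Fermi surface.

In three dimensions (\ref{main}) is the complete current at the CS order. In
five dimensions one more term of (\ref{exp}) completes it:
\begin{equation}\label{five}
J_a=\sgn(m)\,\lambda^4J_a^{CS}-\frac{m}{4\pi^4}\,
*\tr\Bigl[t_a\int d^5k\,\bigl(\lambda^3f_{1,2}+\lambda^4f_{2,2}\bigr)\Bigr]
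+O(\lambda^5),
\end{equation}
with $f_{2,2}$ given by (\ref{rec}). The $\lambda^3$ term is proportional to
$\tr t_at_b$, and the $\lambda^4$ terms to $\tr t_at_{(b}t_{c)}$.

The first term of (\ref{main}) can be checked by ordinary perturbation theory.
Its lowest order in $A$ is $n$. On plane waves the part linear in each wave is
\begin{equation}\label{Zlin}
Z_n=(-1)^{n-1}\sum_\sigma
\frac{\omega_{\sigma(1)}}{(v\cdot P_1)\cdots(v\cdot P_n)}\,
[F_{\sigma(n)},\dots[F_{\sigma(2)},F_{\sigma(1)}]\dots].
\end{equation}
Take $n=2$, and solve $H\phi_k=m^2\phi_k$ directly to second order in $A$. Only
terms with two factors $\Sigma$ survive the trace in (\ref{exact}). Put
$P=q_1+q_2$ and $\Delta(q)=2k\cdot q+\lambda q^2$. The coefficient of
$\lambda^2\Sigma_2\Sigma_1$ in $\phi_k\bar\phi_k$ is
\begin{multline}\label{check}
\frac1{\Delta(q_1)\Delta(P)}+\frac1{\Delta(q_2)\Delta(-q_1)}
+\frac1{\Delta(-q_2)\Delta(-P)}\\
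=\frac\lambda4\,\partial_k\cdot\Bigl[\frac1{k\cdot P}
\Bigl(\frac{q_1}{k\cdot q_1}-\frac{q_2}{k\cdot q_2}\Bigr)\Bigr]+O(\lambda^2).
\end{multline}
The right side is antisymmetric in the two waves, so it multiplies
$[F_2,F_1]$. We multiply by $\rho$ and integrate by parts. The $\rho^{(1)}$ term
cancels, and what remains is $(2k_0)^{-2}Z_2\,\dot\rho$, in agreement with
(\ref{f1}).

It remains to decide when the new term is nonzero. Let $n\ge2$. If the $t_a$
commute, then $Z_n=0$. Otherwise their complex span contains matrices $h$ and
$e\ne0$ with $[h,e]=e$, namely a Cartan element and a root vector. Suppose that
the first term of (\ref{main}) vanished for every $A$ of compact support. Then
so would its $n$-linear part, also for complex arguments. That part would
vanish on waves with ${\rm Im}\,\omega_j>0$ as well. Indeed, it consists of
integrals inside the past light cone, where such waves decay exponentially and
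can be cut off with an arbitrarily small error.

Now choose $F_j=h\varphi_j$ for $j<n$, with momentum along the axis $2j-1$ and
polarization along the axis $2j$. Choose $F_n=e\varphi_n$ uniform, with
frequency $\omega$ and polarization along the axis $2n$. The product of the
two-forms $\varphi_1\cdots\varphi_n$ is nonzero. Since $[h,h]=0$, only
permutations with $\sigma(1)=n$ or $\sigma(2)=n$ contribute to (\ref{Zlin}).

Let $\omega_j\to0$ along the imaginary axis for $j<n$. Every denominator that
contains $q_n$ is at least ${\rm Im}\,\omega$ in modulus. A term with
$\sigma(2)=n$ has one other factor, $\omega_j/(v\cdot q_j)$. It is bounded by
one and tends to zero for almost every $\vec v$, so these terms drop out by
dominated convergence. Next let $\vec q_j\to0$ in the scalar coefficient of
$\varphi_1\cdots\varphi_n$. The $(n-1)!$ remaining terms become equal, and the
first term of (\ref{main}) takes the form
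\begin{equation}\label{hall}
\frac{\lambda^{2n}}{2(2\pi)^n}\,\frac{\chi}{(-\lambda\omega)^{n-1}}\,
\tr(t_ae)\,*(\varphi_1\cdots\varphi_n),\qquad \chi=\int d\nu(E).
\end{equation}
Here $\tr(t_ae)\ne0$ for some $a$, because $\tr(e^\dagger e)>0$. So the term is
nonzero whenever $\chi\ne0$.

At $T=0$ we have $\chi\ne0$ exactly when $\mu^2>m^2$, and otherwise $\nu=0$. At
$T>0$ and odd $n$ the measure $\nu$ has one sign. At $T>0$ and even $n$ it has
opposite signs at $E$ and $-E$, and is larger in modulus on the side of $\mu$.
Then $\chi\ne0$ if $\mu\ne0$. If $\mu=0$, the measure is odd while
$\langle Z_n\rangle_E$ is even in $E$, and the whole term vanishes. We have
proved the following criterion.
{\it For $n\ge2$ the parity-odd current has a nonzero term of order
$\lambda^{n+1}$ if and only if the generators do not all commute and either
$T=0$ and $\mu^2>m^2$, or $T>0$ and $n$ is odd, or $T>0$ and $\mu\ne0$.}

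Equation (\ref{hall}) describes a color Hall current. The static magnetic
fields polarize spin and color at the Fermi surface, and the color then
precesses. At $T=0$, in terms of the physical frequency $\Omega=\lambda\omega$,
the factor $\sgn m$ of the vacuum is replaced by
\begin{equation}
\theta(\mu^2-m^2)\,\frac{m}{|\mu|}
\Bigl(-\frac{\mu^2-m^2}{2\mu\Omega}\Bigr)^{n-1},
\end{equation}
and a nested commutator replaces the symmetrized product of generators. This
factor grows without bound at low frequency. For $SU(2)$ in five dimensions
$J^{CS}$ vanishes identically, but (\ref{hall}) does not.

These formulas also show why the term does not appear in the limits considered
earlier. By (\ref{check}), it vanishes when both waves are static and when both
are uniform. In five dimensions it also vanishes at $\mu=0$, the case treated in
\cite{afm}. Finally, for time-independent $A$ the kinetic equation (\ref{kin})
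has the equilibrium solution
$$
f=\delta(k^2-\cF-m^2)\,w(k_0+Q_aA^a_0),
$$
since $H$ and $p_0$ are then conserved. For this solution $f_{r,n}=0$ when
$r<n$, and $f_{n,n}=(-\cF)^n\rho^{(n)}/n!$. By (\ref{edge}), at $T=0$ these
components and (\ref{vac}) give $\sgn(m)\,\theta(m^2-\mu^2)\,\lambda^{2n}J^{CS}$
for any group and dimension. This is the result of \cite{sss}.

In conclusion, we have obtained the leading parity-odd current of a dense Dirac
gas for general time-dependent fields in every odd dimension, and the complete
current through the CS order in three and five dimensions. The calculation is
at one loop, so collisions are absent, and the expansion holds as $\lambda\to0$
at fixed $m$, $\mu$ and $T$. In seven or more dimensions the CS order also
contains terms of (\ref{exp}) with $l\ge1$. They are fixed by (\ref{even}), but
we have not evaluated them. At zero temperature and $\mu^2<m^2$ the medium has
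no effect, since $\rho=0$. For $\mu^2>m^2$ the static CS term vanishes, but in
nonabelian theories in five or more dimensions the response to time-dependent
fields is larger than in the vacuum, by $n-1$ orders of the derivative
expansion.

\begin{thebibliography}{99}
\bibitem{jt} R. Jackiw and S. Templeton, Phys. Rev. D {\bf 23} (1981) 2291;
S. Deser, R. Jackiw and S. Templeton, Ann. Phys. {\bf 140} (1982) 372.
\bibitem{vac} A. J. Niemi and G. W. Semenoff, Phys. Rev. Lett. {\bf 51} (1983)
2077; A. N. Redlich, Phys. Rev. D {\bf 29} (1984) 2366; L. Alvarez-Gaum\'e,
S. Della Pietra and G. Moore, Ann. Phys. {\bf 163} (1985) 288.
\bibitem{ns} A. J. Niemi, Nucl. Phys. B {\bf 251} (1985) 155; A. J. Niemi and
G. W. Semenoff, Phys. Rep. {\bf 135} (1986) 99.
\bibitem{sss} A. N. Sissakian, O. Yu. Shevchenko and S. B. Solganik,
hep-th/9608159; hep-th/9612140; Nucl. Phys. B {\bf 518} (1998) 455.
\bibitem{ky} Y.-C. Kao and M.-F. Yang, Phys. Rev. D {\bf 47} (1993) 730.
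\bibitem{hall} N. A. Sinitsyn, A. H. MacDonald, T. Jungwirth, V. K. Dugaev and
J. Sinova, Phys. Rev. B {\bf 75} (2007) 045315.
\bibitem{frs} C. D. Fosco, G. L. Rossini and F. A. Schaposnik, hep-th/9810199.
\bibitem{bdf} F. T. Brandt, A. Das and J. Frenkel, hep-th/0107120.
\bibitem{sal} L. L. Salcedo, Nucl. Phys. B {\bf 549} (1999) 98; hep-th/0201057.
\bibitem{afm} J. F. Assun\c{c}\~ao, J. Furtado and T. Mariz, arXiv:2011.12333.
\bibitem{wong} S. K. Wong, Nuovo Cim. A {\bf 65} (1970) 689; F. A. Berezin and
M. S. Marinov, Ann. Phys. {\bf 104} (1977) 336.
\bibitem{heinz} U. Heinz, Phys. Rev. Lett. {\bf 51} (1983) 351; N. Mueller and
R. Venugopalan, arXiv:1901.10492.
\bibitem{htl} P. F. Kelly, Q. Liu, C. Lucchesi and C. Manuel, Phys. Rev. Lett.
{\bf 72} (1994) 3461; J.-P. Blaizot and E. Iancu, Phys. Rep. {\bf 359} (2002) 355.
\bibitem{ds} V. Dwivedi and M. Stone, arXiv:1308.4576.
\bibitem{getz} E. Getzler, Commun. Math. Phys. {\bf 92} (1983) 163.
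\bibitem{gutt} S. Gutt, Lett. Math. Phys. {\bf 7} (1983) 249.
\end{thebibliography}
\end{document}
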